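\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\spr}{\mathcal B_e}
\newcommand{\fix}{\mathcal B_e^{gr}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\bO}{\mathbb O}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bB}{\mathbf B}
\newcommand{\bm}{\mathbf m}
\newcommand{\br}{\mathbf r}
\newcommand{\ba}{\mathbf a}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ket}[1]{|#1\rangle}

\title{Lusztig's PBW conjecture and the discretization of Springer fibers}
\author{Claude}
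\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\spr$ be a Springer fiber and let $\fix$ be the fixed point locus of the torus attached to an $\mathfrak{sl}_2$-triple. Lusztig conjectured that the canonical basis $\bB_e$ of $K_{\bC^\times}(\spr)$ has a PBW counterpart adapted to the components of $\fix$, which would assign a component to every element of $\bB_e$. We prove that this conjecture is false. It fails at the closed stratum for the minimal orbit of $\mathfrak{sl}_4$, so no reordering of the strata can repair it. It also fails for an even orbit of $\mathfrak{sl}_8$, and for every partition with at least three rows once enough full columns are added. The last result comes from a Hall--Littlewood description of the canonical lattice. In the positive direction, we prove that in types B, C, D an equivariant assignment of components does exist, and that Hoang's weak form of the conjecture holds after inverting the odd primes.
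\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{The canonical basis and the fixed point loci}
Let $G$ be a simply connected almost simple complex group. Fix an $\mathfrak{sl}_2$-triple $(e,h,f)$ in its Lie algebra, with centralizer $Q_e$. The cocharacter $h$ makes $\bC^\times$ act on the Springer fiber $\spr$, and $K_e=K_{\bC^\times}(\spr)$ is a free $\bZ[v^{\pm1}]$-module. Lusztig \cite{Lus99} used an involution and a symmetric form $(\,\|\,)$ on $K_e$ to define a canonical basis $\bB_e$ up to signs. Bezrukavnikov and Mirkovi\'c \cite{BM} proved that it exists. As a set, $\bB_e$ is the set $Y_e$ of simple modules in a regular block of a reduced enveloping algebra in large characteristic. It also governs a summand of the asymptotic affine Hecke algebra \cite{BO}.

Let $P$ be the parabolic subgroup on whose Lie algebra $h$ has nonnegative weights. A \emph{stratum} is a connected component of the intersection of $\spr$ with a $P$-orbit in the flag variety. By \cite{DLP}, each stratum is smooth and is an affine space bundle over one component of the fixed point locus $\fix$. We identify the set of strata with the set $\Xi_e$ of components of $\fix$. The ranks of the K-groups of these components add up to $|\bB_e|$. This raises the problem of distributing $\bB_e$ among the components, in the way that highest weights label simple modules.

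\subsection{The conjectures of Lusztig and Hoang}
Put $\cK=\bQ(v)\otimes K_e$. Let $\bO\subset\bQ(v)$ be the local ring at $v=0$, and let $\cL\subset\cK$ be the $\bO$-span of $\bB_e$. For a closed union of strata $Z$, the space $K(Z)=\bQ(v)\otimes K_{\bC^\times}(Z)$ embeds in $\cK$. For a stratum $S$, let $S^{<}$ be the part of $\spr$ that lies in the boundary of the $P$-orbit containing $S$. Let $K^S$ be the orthogonal complement of $K(S^<)$ in $K(S\cup S^<)$.

\begin{conj}[{Lusztig \cite[1.3]{Lus17}}]\label{lusztig}
\leavevmode
\begin{enumerate}
\item We have $\cK=\bigoplus_S K^S$, and restriction maps $K^S$ isomorphically onto $\bQ(v)\otimes K_{\bC^\times}(S)$.
\item For each $b\in\bB_e$ there is a stratum $\sigma(b)$ such that the component of $b$ in $K^{\sigma(b)}$ lies in $b+v\cL$, and all other components of $b$ lie in $v\cL$.
\end{enumerate}
\end{conj}

Lusztig works over smaller coefficient rings, and his statement implies the one above. The distinguished components would form a PBW basis, from which $\bB_e$ could be reconstructed by using the involution \cite[1.4]{Lus17}. He verified the conjecture for the subregular orbits in types $A_2$, $D_4$ and $G_2$.

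Hoang \cite[Section 6.3]{Hoa} formulated a weaker conjecture for classical groups. It asks that each orbit of components of $\fix$ admit a \emph{finite model}, that is, a centrally extended finite set with the same equivariant K-groups, and that $Y_e$ be the union of these models. He proved it for partitions with at most four rows by constructing full exceptional collections. A related comparison of $Y_e$ with the whole of $\fix$, valid in all types, appears in \cite{BKK}.

\subsection{Content of the paper}
For a subspace $U\subset\cK$, let $\ini(U)$ be the image of $U\cap\cL$ in $\cL/v\cL$. We call $U$ \emph{based} if $\ini(U)$ is spanned by elements of $\bB_e$. Conjecture \ref{lusztig} predicts that $K(Z)$ is based whenever $Z$ is the intersection of $\spr$ with a closed $P$-stable set.

In Section 2, we realize $\cK$ in type A as a space of words in which the lattice $\cL$ is visible. In Section 3, we use this to disprove the conjecture.

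\begin{thm*}[Theorems \ref{sl4} and \ref{sl8}]
Conjecture \ref{lusztig} is false.
\begin{enumerate}
\item For the partition $(2,1,1)$, the K-group of the closed stratum is not based.
\item For the even partition $(4,2,2)$, one step of the filtration of $\cK$ by the exponents of a fundamental line bundle is not based.
\end{enumerate}
\end{thm*}

The first statement excludes every variant of the conjecture obtained by refining the order on strata, since the closed stratum always comes first. In Section 4, we show that the failure is the rule for long Jordan blocks.

\begin{thm*}[Theorem \ref{long}]
Let $(\nu_0,\dots,\nu_{k-1})$ be a partition with $k\geqslant3$ parts. For all sufficiently large $p$, Conjecture \ref{lusztig} fails for the partition $(\nu_0+p,\dots,\nu_{k-1}+p)$.
\end{thm*}

The reason is that an elementary symmetric function and a complete symmetric function cut out two different closed subvarieties, but have the same leading term in $\cL$.

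Section 5 shows that the map $\sigma$ survives, although its proposed construction does not.

\begin{thm*}[Theorem \ref{models}]
In types B, C and D, Hoang's conjecture holds with coefficients in $\bZ_{(2)}$. There is a $Q_e$-equivariant map $\sigma:\bB_e\to\Xi_e$ whose fiber over a component $F$ has $\operatorname{rank}K_0(F)$ elements.
\end{thm*}

We do not obtain the integral form of Hoang's conjecture, or exceptional collections for more than four rows. Our counterexamples are all in type A. Section 6 lists what remains open.

\section{The K-group of a Springer fiber in type A}
The aim of this section is to turn Conjecture \ref{lusztig} into linear algebra. We first record the consequence of the conjecture that we will contradict. We then describe $\cK$ and $\cL$ for $G=SL_N$.

\subsection{Initial spaces}
From now on, $Z$ and $Z'$ denote intersections of $\spr$ with closed $P$-stable sets. Note that $\dim_\bQ\ini(U)=\dim U$ for every subspace $U\subset\cK$.

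\begin{lem}\label{consequence}
If Conjecture \ref{lusztig} holds for $e$, then $\ini K(Z)$ is spanned by the elements $b\in\bB_e$ with $\sigma(b)\subset Z$.
\end{lem}
\begin{proof}
By Part 2, $\ini(K^S)$ contains $\sigma^{-1}(S)$. By Part 1, the dimensions of the spaces $K^S$ add up to $|\bB_e|$. Hence $\dim K^S=|\sigma^{-1}(S)|$. The space $K(Z)$ contains $K^S$ for $S\subset Z$, and it equals their sum by Part 1 and a count of dimensions.
\end{proof}

We use the following facts.
\begin{enumerate}
\item[(K1)] The extended affine Hecke algebra $\mathcal H$ acts on $K_e$. Its Bernstein generators act by tensoring with line bundles \cite{KL,Lus99}.
\item[(K2)] The operator $T_w$ is adjoint to $T_{w^{-1}}$ for the form $(\,\|\,)$. The involution $\xi\mapsto\bar\xi$ of $K_e$ is semilinear over the Kazhdan--Lusztig involution of $\mathcal H$ \cite[Section 5]{Lus99}.
\item[(K3)] For $b,b'\in\bB_e$, we have $\bar b=b$ and $(b\|b')\in\delta_{bb'}+v^{-1}\bZ[v^{-1}]$ \cite[Section 5]{BM}.
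\end{enumerate}

\subsection{Setting for $G=SL_N$}
Let $e$ act on $V=\bC^N$ with Jordan blocks of sizes $\lambda_0\geqslant\dots\geqslant\lambda_{k-1}$. The block with index $a$ has the \emph{segment} of $h$-weights $\lambda_a-1,\lambda_a-3,\dots,1-\lambda_a$. Let $V_{\geqslant j}$ be the sum of the weight spaces of weight at least $j$. A stratum is determined by an ordering $\mu=(\mu_1,\dots,\mu_N)$ of the weights of $V$. It consists of the $e$-stable flags $U_\bullet$ with
$$\dim(U_n\cap V_{\geqslant j})=\#\{i\leqslant n:\mu_i\geqslant j\}\quad\text{for all }n,j.$$
The closed stratum corresponds to the decreasing ordering.

Let $M$ be the $\bQ(v)$-vector space with basis the words $w=w_1\cdots w_N$ in which the letter $a\in\{0,\dots,k-1\}$ occurs $\lambda_a$ times. Let $\langle\,,\rangle$ be the form for which the words are orthonormal. The operator $T_i$ acts on the letters in positions $i,i+1$ by
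\begin{equation}\label{Ti}
aa\mapsto v\,aa,\qquad ab\mapsto ba,\qquad ba\mapsto ab+(v-v^{-1})\,ba\qquad(a<b).
\end{equation}
Put $\omega(w_1\cdots w_N)=w_Nw_1\cdots w_{N-1}$. We have $\omega T_i=T_{i+1}\omega$ for $i\leqslant N-2$, $\omega^2T_{N-1}=T_1\omega^2$ and $\omega^N=1$. Thus $M$ is an $\mathcal H$-module, with Bernstein generators
$$X_i=T_{i-1}^{-1}\cdots T_1^{-1}\,\omega\,T_{N-1}\cdots T_i.$$
The $T_i$ are symmetric and $\omega$ is orthogonal for $\langle\,,\rangle$. Write $M_\mu$ for the joint generalized eigenspace on which $X_i$ has eigenvalue $v^{\mu_i}$.

The module $M$ is a specialization of Lusztig's periodic module \cite{Lus97}. Its relation to $\bB_e$ is studied in \cite{Lus99,Var}. We need only the following statement.

\begin{pro}\label{model}
There is an isomorphism of $\mathcal H$-modules $\cK\cong M$ with the following properties.
\begin{enumerate}
\item The lattice $\cL$ is the $\bO$-span of the words. The image of $\bB_e$ in $\cL/v\cL$ is an orthogonal basis for $\langle\,,\rangle$, and its vectors all have the same length.
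\item The subspace $K(Z)$ is the sum of the $M_\mu$ over the strata $\mu$ contained in $Z$.
\end{enumerate}
\end{pro}
\begin{proof}
The weakly increasing word is a joint eigenvector of the $X_i$, and its weight is the concatenation of the segments. Applying $T_x$ to it, for $x$ a minimal coset representative, gives every word exactly once. So $M$ is induced from the Steinberg characters of the segments. By the induction theorem of \cite{KL}, the same is true of $\cK$. The segments are nested, so this module is absolutely irreducible \cite{Zel}.

By (K2), the bilinear form $\overline{(\bar\xi\|\bar\xi')}$ makes $T_w$ adjoint to $T_{w^{-1}}$. It is therefore proportional to $\langle\,,\rangle$. By (K3), its Gram matrix in the basis $\bB_e$ is the identity modulo $v$. A sum of squares of rational numbers vanishes only if all terms do. Hence both $\cL$ and the $\bO$-span of the words are defined by a lower bound on the $v$-adic valuation of $\langle\xi,\xi\rangle$. They differ by a power of $v$, which we absorb into the isomorphism. This proves Part 1.

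By the localization theorem, $K(Z)$ is the sum of the K-groups of the components of $\fix$ in $Z$. On the component with label $\mu$, the class of the line bundle $U_i/U_{i-1}$ is $v^{\mu_i}$ times a unipotent element. This proves Part 2.
\end{proof}

We identify $\cK$ with $M$ and take orthogonal complements for $\langle\,,\rangle$. Then $\ini(U^\perp)=\ini(U)^\perp$. For $J\subset\{1,\dots,N-1\}$, let $M^J$ be the subspace on which $T_j=v$ for all $j\in J$. The orthogonal projector onto $M^J$ is
$$\mathbf e_J=\Big(\sum_{x\in W_J}v^{2\ell(x)}\Big)^{-1}\sum_{x\in W_J}v^{\ell(x)}T_x.$$
It preserves $\cL$, because each $vT_j$ does.

\begin{lem}\label{criterion}
\leavevmode
\begin{enumerate}
\item If $U$ is based and has even dimension, then the discriminant of $\ini(U)$ is a square in $\bQ$.
\item The elements of $\bB_e$ are eigenvectors of every $vT_j$ on $\cL/v\cL$.
\item If $U$ is based and stable under $T_j$ for all $j\in J$, then $U^\perp\cap M^J$ is based.
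\end{enumerate}
\end{lem}
\begin{proof}
Part 1 follows from Proposition \ref{model}. The operator $-vT_j$ preserves both $K_e$ and $\cL$. So its matrix in the basis $\bB_e$ has entries in $\bZ[v]$. Modulo $v$, it is a symmetric idempotent integer matrix, and such a matrix is diagonal. This is Part 2. It follows that $\mathbf e_J$ is diagonal modulo $v$. As $\mathbf e_J$ preserves $U^\perp\cap\cL$, we get $\ini(U^\perp\cap M^J)=\mathbf e_J(\ini(U)^\perp)$, which proves Part 3.
\end{proof}

Normalizations of the Hecke action vary in the literature. Signs and the diagram automorphism have no effect on our arguments. One other choice matters: the rotation could be taken to be $T_{N-1}^{-1}\cdots T_1^{-1}X_1$ in place of $\omega=X_1T_1^{-1}\cdots T_{N-1}^{-1}$. This would exchange the expansions at $v=0$ and $v=\infty$. The next example confirms that our choice is Lusztig's.

\begin{exa}\label{A2}
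Let $\lambda=(2,1)$. The closed stratum is a point with $\mu=(1,0,-1)$. Its K-group is spanned by $\xi=010+(1+v^{-1})\,001$, and
$$\langle\xi,\xi\rangle=v^{-2}(1+2v+2v^2).$$
In \cite[1.5]{Lus17}, this line is spanned by $b_3+vb_1+vb_2$, whose pairing with itself is $v^{-2}(1-v)^2(1+2v+2v^2)$. So $001$ corresponds to $b_3$ modulo $v$. At $v=\infty$ the initial vector would be $010+001$. These two words have different descents. By the argument of Lemma \ref{criterion}(2), their sum could not be a multiple of a canonical basis vector, contrary to Lusztig's computation.
\end{exa}

\subsection{Some explicit formulas}
Write $[m]=1+v^2+\dots+v^{2m-2}$. For $\bm\in\bZ^k$, put
$$\tau_\bm=\sum v^{\inv(w)}w,$$
where the sum is over the words in which $a$ occurs $m_a$ times, and $\inv$ counts inversions. We set $\tau_\bm=0$ if some $m_a<0$. The vector $\tau_\bm$ spans the invariants of content $\bm$, and
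$$\langle\tau_\bm,\tau_\bm\rangle=[\,|\bm|\,]!\Big/\prod_a[m_a]!.$$
Juxtaposition denotes concatenation of words, and $\epsilon_a$ denotes a coordinate vector.

\begin{lem}\label{carry}
If $|\br|=m$, then
$$T_1\cdots T_m(\tau_\br\,a)=v^{r_a}\,a\,\tau_\br-v^{-1}(1-v^{2r_a+2})\sum_{c>a}v^{r_{a+1}+\dots+r_{c-1}}\,c\,\tau_{\br+\epsilon_a-\epsilon_c}.$$
\end{lem}
\begin{proof}
By the braid relations, the left side is invariant in the last $m$ positions. So it equals $\sum_cB_c\,c\,\tau_{\br+\epsilon_a-\epsilon_c}$ for some scalars $B_c$. For any word $w$ of the right content, we have
$$B_c\,v^{\inv(w)}=\langle\tau_\br\,a,\;T_m\cdots T_1(cw)\rangle.$$
By (\ref{Ti}), the operator $T_m\cdots T_1$ carries the first letter to the right. The carried letter picks up a factor $v$ at each equal letter. At a smaller letter it either passes, or is exchanged with that letter at the cost of a factor $v-v^{-1}$. Hence $B_c=0$ for $c<a$, and $B_a=v^{r_a}$.

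For $c>a$, take $w=a^{r_a+1}w'$. To end with $a$, we must exchange $c$ with one of the letters $a$ and make no other exchange. Suppose that $j$ letters $a$ follow the exchanged one. They contribute $v^j$, and the number of inversions increases by $j+r_{a+1}+\dots+r_{c-1}$. Summing over $0\leqslant j\leqslant r_a$ gives the formula.
\end{proof}

Fix $n$ and put $J=\{1,\dots,N-1\}\setminus\{n\}$. The space $M^J$ has the basis $\ket\bm=\tau_\bm\tau_\br$, where $|\bm|=n$ and $\br=\lambda-\bm$. These vectors form an $\bO$-basis of $M^J\cap\cL$, and they are orthonormal modulo $v$. Let $Y_i$ be the transpose of $X_i$. For $i\leqslant n$, we have
\begin{equation}\label{Yi}
Y_i=T_i\cdots T_{n-1}\,\Omega\,T_1^{-1}\cdots T_{i-1}^{-1},\qquad \Omega=T_n\cdots T_{N-1}\,\omega^{-1}.
\end{equation}
Symmetric polynomials in $X_1,\dots,X_n$, or in $Y_1,\dots,Y_n$, preserve $M^J$.

\begin{lem}\label{E}
The operator $E=Y_1+\dots+Y_n$ acts by
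$$E\ket\bm=d_\bm\ket\bm-\sum_{a<c}[m_c+1]\,(1-v^{2r_a+2})\,v^{-m_a-m_c+\sum_{a<b<c}(r_b-m_b)}\ket{\bm-\epsilon_a+\epsilon_c},$$
where $d_\bm=\sum_a(v^{\lambda_a-1}+v^{\lambda_a-3}+\dots+v^{\lambda_a+1-2m_a})$.
\end{lem}
\begin{proof}
On $M^J$, we have $E=v^{1-n}D\Omega$ with $D=\sum_{i=1}^nv^{n-i}T_i\cdots T_{n-1}$. Write
$$\tau_\bm=\sum_av^{m_0+\dots+m_{a-1}}\,a\,\tau_{\bm-\epsilon_a},$$
and compute $\Omega$ by Lemma \ref{carry}. For $|\bm'|=n-1$, the vector $D(\tau_{\bm'}\,c)$ is a multiple of $\tau_{\bm'+\epsilon_c}$. Pairing it with $\tau_{\bm'+\epsilon_c}$ shows that the multiple is $v^{m'_{c+1}+\dots+m'_{k-1}}[m'_c+1]$. Multiplying these factors gives the result.
\end{proof}

In particular, $E$ is triangular on $M^J$. The eigenvalue of $X_1+\dots+X_n$ on $M_\mu$ determines the multiset $\{\mu_1,\dots,\mu_n\}$. So each $\bm$ contributes one dimension to the part of $M^J$ where this multiset consists of the first $m_a$ weights of the segment $a$, for all $a$.

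We say that $Z$ is \emph{$J$-stable} if membership of a stratum $\mu$ in $Z$ depends only on this multiset. In that case $K(Z)$ is stable under $T_j$ for $j\in J$, since $T_jM_\mu\subset M_\mu+M_{s_j\mu}$. Moreover, $K(Z)^\perp\cap M^J$ is the sum of the generalized eigenspaces of $E$ for the multisets that do not belong to $Z$.

\section{Two small orbits}
In both examples below, we find a plane whose initial space has discriminant $2$.

\subsection{The partition $(2,1,1)$}
The weights of $V$ are $1,0,0,-1$. The closed stratum is
$$S_0=\{U_\bullet: U_1=\operatorname{im}e,\ U_3=\ker e\}\cong\mathbb P^1.$$

\begin{thm}\label{sl4}
For $\lambda=(2,1,1)$, the space $\ini K(S_0)$ is spanned by $0012$ and $0102+0201$. In particular, $K(S_0)$ is not based, and Conjecture \ref{lusztig} is false.
\end{thm}
\begin{proof}
By Proposition \ref{model}, $K(S_0)$ is the two-dimensional generalized eigenspace on which $X_1=v$ and $X_4=v^{-1}$. By (\ref{Ti}), $X_1$ acts by $v$ on the six words that begin with $0$. Put $\varepsilon=v^{-1}-v$. The operator $X_4=T_3^{-1}T_2^{-1}T_1^{-1}\omega$ acts on these words as follows:
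\begin{align*}
0012&\mapsto0012,&0021&\mapsto0021+\varepsilon\,0012,\\
0102&\mapsto0102,&0201&\mapsto0201+\varepsilon\,0102,
\end{align*}
\begin{align*}
0120&\mapsto v^{-1}(0120+\varepsilon\,0102+\varepsilon\,0021+\varepsilon^2\,0012),\\
0210&\mapsto v^{-1}(0210+\varepsilon\,0201+\varepsilon\,0012).
\end{align*}
Put $u=1+v^{-1}$, so that $\varepsilon=(1-v)u$. The vectors
\begin{align*}
\xi_1&=0120+u\,0102+u\,0021+u^2\,0012,\\
\xi_2&=0210+u\,0201+vu^2\,0102+u\,0012
\end{align*}
are eigenvectors of $X_4$ with eigenvalue $v^{-1}$. Hence they span $K(S_0)$. Modulo $v\cL$, we have
$$v^2\xi_1\equiv0012,\qquad v(\xi_2-u^{-1}\xi_1)\equiv0102+0201.$$
The plane spanned by these two vectors has discriminant $2$. We conclude by Lemmas \ref{criterion}(1) and \ref{consequence}.
\end{proof}

\subsection{The partition $(4,2,2)$}
The previous orbit is not even. The next example shows that restricting to even orbits does not help. Let $Z$ be the union of the strata with $\mu_1+\dots+\mu_4>0$. This sum can only increase under specialization, so $Z$ is closed. The space $K(Z)$ is a step of the filtration by the exponents of $X_1X_2X_3X_4$.

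\begin{thm}\label{sl8}
For $\lambda=(4,2,2)$, the space $K(Z)$ is not based.
\end{thm}
\begin{proof}
Take $n=4$, so that $Z$ is $J$-stable. For a given $\bm$, the sum $\mu_1+\dots+\mu_4$ equals $\sum_am_a(\lambda_a-m_a)$. It vanishes only for $\bm=(4,0,0)$ and $\bm=(0,2,2)$. Thus $K(Z)^\perp\cap M^J$ is the sum of the two corresponding eigenlines of $E$.

By Lemma \ref{E}, one of these lines is spanned by $\ket{022}$. Put $E'=d_{(4,0,0)}-E$. Modulo $\ket{022}$, the same lemma gives
\begin{align*}
E'\ket{400}&=(1-v^2)\big(v^{-4}\ket{310}+v^{-2}\ket{301}\big),\\
E'\ket{310}&=(1-v^4)\big(v^{-3}\ket{310}+v^{-1}\ket{301}+[2]v^{-4}\ket{220}+v^{-3}\ket{211}\big),\\
E'\ket{220}&=(1-v^4)v^{-3}\ket{220}+(1-v^2)v^{-2}\ket{211}+(1-v^6)v^{-4}\ket{121},\\
E'\ket{121}&=(1-v^4)v^{-3}\big(\ket{121}+\ket{112}\big),\\
E'\ket{112}&=(1-v^4)v^{-3}\ket{112}.
\end{align*}
Therefore $E'$ kills the following vector modulo $\ket{022}$:
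$$\eta=\ket{400}-\frac{v^{-1}}{[2]}\ket{310}+v^{-2}\ket{220}+v^{-3}\frac{[3]}{[2]}\big(\ket{112}-\ket{121}\big).$$
So $K(Z)^\perp\cap M^J$ is spanned by $\ket{022}$ and $\eta$. Its initial space is spanned by $\ket{022}$ and $\ket{112}-\ket{121}$, and has discriminant $2$. We conclude by Parts 1 and 3 of Lemma \ref{criterion}.
\end{proof}

\section{Partitions with long rows}
In this section $\lambda_a=\nu_a+p$, where $\nu$ is a fixed partition with $k$ parts. We keep $n$ fixed and let $p$ tend to infinity. All limits are $v$-adic. We first show that $M^J\cap\cL$ tends to a lattice of Hall--Littlewood polynomials, and then compare two closed subvarieties.

\subsection{The limit of the canonical lattice}
Assume $p\geqslant n$. Consider the span of the vectors $u\,\tau_{\lambda-\bm}$, where $u$ is a word of length $n$ and $\bm$ is its content. We identify this space with the span of the words $u$, which does not depend on $p$. It is stable under $T_1,\dots,T_{n-1}$ and $\Omega$. It contains $M^J$, and in particular the vector $\phi=\tau_\lambda$.

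If $u$ has a nonzero letter, then that letter forms at least $p-n$ inversions with the letters $0$ after position $n$. Hence $\phi$ tends to the word $0^n$. By Lemma \ref{carry}, $-v\Omega$ tends to the operator
$$\pi(u_1\cdots u_n)=u_2\cdots u_n(u_1+1),$$
where the right side is zero if $u_1=k-1$. By (\ref{Yi}), $-vY_i$ tends to
$$y_i=T_i\cdots T_{n-1}\,\pi\,T_1^{-1}\cdots T_{i-1}^{-1}.$$

Put $t=v^{-2}$, and let $P_\kappa$ be the Hall--Littlewood function with parameter $t$ \cite[Chapter III]{Mac}. We regard a partition $\kappa$ with at most $n$ parts as a weakly decreasing word of length $n$. Put
$$\ell_\kappa=\#\{i<j\leqslant n:\kappa_i>\kappa_j\}.$$
If $\kappa_1<k$ and $\kappa$ has content $\bm$, we write $\ket\kappa$ for $\ket\bm$. If $\kappa_1\geqslant k$, we set $\ket\kappa=0$.

\begin{pro}\label{HL}
We have $P_\kappa(y_1,\dots,y_n)\,0^n=v^{-\ell_\kappa}\ket\kappa$.
\end{pro}
\begin{proof}
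Suppose that $u$ and the word $u'$ obtained by increasing $u_i$ by one are both weakly decreasing. We claim that $y_iu=u'$. First, $T_1^{-1}\cdots T_{i-1}^{-1}$ moves $u_i$ to the front past strictly larger letters. Next, $\pi$ increases it and moves it to the end. Finally, $T_i\cdots T_{n-1}$ moves it back past strictly smaller letters. By (\ref{Ti}), each step is a plain transposition. Hence $y^\kappa0^n$ is the word $\kappa$ if $\kappa_1<k$, and is zero otherwise.

Put $\mathbf 1=\sum_{x\in S_n}v^{\ell(x)}T_x$. Let $W_\kappa(t)$ be the Poincar\'e polynomial of the stabilizer of $\kappa$ in $S_n$. For a polynomial $g$, the Bernstein relations give
$$T_i\,g(y)\,0^n=\Big(vg-v^{-1}(y_i-v^2y_{i+1})\frac{g-s_ig}{y_i-y_{i+1}}\Big)0^n.$$
By Macdonald's symmetrization formula (see \cite{NR}), we get
$$\mathbf 1\,y^\kappa0^n=v^{n(n-1)}\sum_{x\in S_n}x\Big(y^\kappa\prod_{i<j}\frac{y_i-ty_j}{y_i-y_j}\Big)0^n=v^{n(n-1)}W_\kappa(t)P_\kappa(y)\,0^n.$$
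On the other hand, the word $\kappa$ is obtained from its increasing rearrangement by some $T_x$ with $\ell(x)=\ell_\kappa$. So $\mathbf 1\,\kappa=v^{\ell_\kappa}W_\kappa(v^2)\ket\kappa$. It remains to note that $W_\kappa(v^2)=v^{n(n-1)-2\ell_\kappa}W_\kappa(t)$.
\end{proof}

Let $e_d$ and $h_d$ be the elementary and complete symmetric functions.

\begin{lem}\label{collision}
Assume $k\geqslant2$ and $d\leqslant n$. Then
$$v^{d(n-d)}e_d(y)\,0^n=\ket{(1^d)},\qquad v^{d(n-1)}h_d(y)\,0^n\equiv\ket{(1^d)}\pmod v.$$
\end{lem}
\begin{proof}
By \cite[Chapter III]{Mac}, we have $e_d=P_{(1^d)}$ and $h_d=\sum_{|\kappa|=d}t^{n(\kappa)}P_\kappa$, where $n(\kappa)=\sum_{i<j}\kappa_j$. The first identity is now a case of Proposition \ref{HL}. For the second, observe that
$$2n(\kappa)+\ell_\kappa\leqslant\sum_{i<j}(\kappa_i+\kappa_j)=d(n-1).$$
Equality holds only if $\kappa_i-\kappa_j\leqslant1$ for all $i<j\leqslant n$, that is, if $\kappa=(1^d)$.
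\end{proof}

\subsection{Two closed subvarieties with the same initial equation}
\begin{thm}\label{long}
If $k\geqslant3$ and $p$ is sufficiently large, then Conjecture \ref{lusztig} fails for $\lambda=(\nu_0+p,\dots,\nu_{k-1}+p)$.
\end{thm}
\begin{proof}
Put $W=V_{\geqslant p}$ and $W'=V_{\geqslant p-4}$. The segment with index $b$ contributes $a_b=\lceil\nu_b/2\rceil\geqslant1$ weights to $W$, and two more weights to $W'$. Let $n=\dim W+k$ and $d=k+1$. These numbers do not depend on $p$, and $d\leqslant n$. Consider the closed $J$-stable sets
$$Z=\{U_\bullet\in\spr:U_n\supset W\},\qquad Z'=\{U_\bullet\in\spr:U_n\subset W'\}.$$

For a symmetric function $g$, let $g[x-W]$ be its value on the difference of two alphabets: the variables $x_1,\dots,x_n$, and the weights of $W$ written as powers of $v$. Define $g[x-W']$ in the same way. As $p\to\infty$, both polynomials tend to $g(x)$ coefficientwise.

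\textbf{Step 1}. We describe $K(Z)^\perp\cap M^J$. For $\kappa$ with at most $n$ parts and $\kappa_1<k$, put
$$g_\kappa=v^{\ell_\kappa}(-v)^{|\kappa|}P_\kappa[Y-W]\,\phi.$$
By Proposition \ref{HL}, $g_\kappa$ tends to $\ket\kappa$. So for large $p$, the $g_\kappa$ form an $\bO$-basis of $M^J\cap\cL$, and $g_\kappa\equiv\ket\kappa$ modulo $v$.

On $Z$, the quotient $U_n/W$ is an equivariant vector bundle of rank $k$. If $\kappa$ has more than $k$ parts, then $P_\kappa$ vanishes in $k$ variables. So $P_\kappa[X-W]$ kills $K(Z)$, and $g_\kappa\in K(Z)^\perp$.

There are $\binom{2k-1}{k}$ remaining partitions $\kappa$. There are also $\binom{2k-1}{k}$ vectors $\bm$ with $|\bm|=n$ and $m_b\geqslant a_b$ for all $b$, and their multisets of weights belong to $Z$. By Lemma \ref{E}, we get $\dim(K(Z)\cap M^J)\geqslant\binom{2k-1}{k}$. Hence the $g_\kappa$ with at least $d$ parts form an $\bO$-basis of $K(Z)^\perp\cap M^J\cap\cL$.

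\textbf{Step 2}. On $Z'$, the quotient $W'/U_n$ has rank $k$. So the operator
$$h_d[X-W']=(-1)^de_d[W'-X]$$
kills $K(Z')$, and $h_d[Y-W']\,\phi$ lies in $K(Z')^\perp$. By Lemma \ref{collision} and Step 1, for large $p$ we have
$$\ket{(1^d)}\in\ini\big(K(Z)^\perp\big)\cap\ini\big(K(Z')^\perp\big).$$

Assume that the conjecture holds. By Lemma \ref{consequence}, this intersection equals $\ini(K(Z\cup Z')^\perp)$. So there is a vector $g\in\cL$ that is orthogonal to both $K(Z)$ and $K(Z')$ and satisfies $g\equiv\ket{(1^d)}$ modulo $v$. After applying $\mathbf e_J$, we may assume that $g\in M^J$. By Step 1,
$$g=\sum_\kappa c_\kappa g_\kappa,\qquad c_\kappa\in\bO,\quad c_{(1^d)}\in1+v\bO,$$
where $\kappa$ runs over partitions with at least $d$ parts. Every such $\kappa\neq(1^d)$ has $|\kappa|>d$.

\textbf{Step 3}. We find a vector in $K(Z')$ that is not orthogonal to $g$. Since $k\geqslant3$, we have $k+1\leqslant2(k-1)$. So we can choose $\bm$, independently of $p$, with
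$$|\bm|=n,\qquad m_0=a_0-1,\qquad a_b\leqslant m_b\leqslant a_b+2\quad(b\geqslant1).$$
Let $x^*$ be the corresponding multiset of $n$ powers of $v$. All of these are weights of $W'$. By Lemma \ref{E}, there is a nonzero vector $\xi\in K(Z')\cap M^J$ on which every symmetric polynomial in $X_1,\dots,X_n$ acts by its value at $x^*$. We obtain
$$\langle g_\kappa,\xi\rangle=v^{\ell_\kappa}(-v)^{|\kappa|}P_\kappa[x^*-W]\,\langle\phi,\xi\rangle.$$
The vectors $g_\kappa$, taken over all $\kappa$, span $M^J$. Hence $\langle\phi,\xi\rangle\neq0$.

By homogeneity, $P_\kappa[x^*-W]$ is $v^{p|\kappa|}$ times an element of $\bQ(v)$ that does not depend on $p$. The alphabet $x^*-W$ has the form $z_1+\dots+z_d-c$, where $c$ is a weight of $W$ and the $z_i$ are weights of $W'/W$. Therefore
$$P_{(1^d)}[x^*-W]=\prod_{i=1}^d(z_i-c)\neq0.$$
For large $p$, the term $\kappa=(1^d)$ in $\langle g,\xi\rangle$ has strictly smaller valuation than all the other terms. So $\langle g,\xi\rangle\neq0$, which is a contradiction.
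\end{proof}

\section{Finite models in types B, C and D}
In this section $G$ is $Sp_{2n}$ or $SO_N$. As in \cite[Sections 2 and 9]{Hoa}, fix an elementary abelian $2$-subgroup $A\subset Q_e$ that maps onto the component group of $Q_e$. Let $X_\alpha$ run over the nonempty intersections of $\fix$ with $P$-orbits. The group $A$ permutes the components of each $X_\alpha$ transitively \cite{DLP}.

\begin{thm}\label{models}
There is a decomposition of $A$-centrally extended sets $Y_e=\bigsqcup_\alpha Y_\alpha$ with the following properties.
\begin{enumerate}
\item For all subgroups $H\subset A$, there are isomorphisms
$$\bZ_{(2)}\otimes K_0^H(X_\alpha)\cong\bZ_{(2)}\otimes K_0(\operatorname{Sh}^H(Y_\alpha))$$
that commute with the actions of $A$ and with the forgetful maps.
\item There is a $Q_e$-equivariant map $\sigma:Y_e\to\Xi_e$ that sends $Y_\alpha$ to the components of $X_\alpha$. Its fiber over a component $F$ has $\operatorname{rank}K_0(F)$ elements.
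\end{enumerate}
\end{thm}

The proof combines the splitting by correspondences used in \cite{Kar,BKK} with the standard Krull--Schmidt argument for permutation modules of $p$-groups.

\begin{proof}
Let $\mathsf C$ be the following additive category. Its objects are the finite-dimensional semisimple $\bC$-algebras $R$ with an action of $A$. The group $\Hom(R,R')$ is the Grothendieck group of $A$-equivariant finite-dimensional $(R',R)$-bimodules, tensored with $\bZ_{(2)}$. The simple $R$-modules form a centrally extended set.

For an $A$-variety $X$, let $h_X(R)$ be the Grothendieck group of $A$-equivariant coherent sheaves with a right action of $R$, again tensored with $\bZ_{(2)}$. Then $h_X$ is an additive presheaf on $\mathsf C$. Its value on the algebra of functions on $A/H$ is $\bZ_{(2)}\otimes K_0^H(X)$. The action of $A$ and the forgetful maps are induced by morphisms of $\mathsf C$.

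\textbf{Step 1}. We show that $h_{\spr}$ is representable. By \cite{BM} (see also \cite[Section 1.2]{Hoa}), an equivariant tilting bundle identifies the derived category of sheaves on the Springer resolution that are supported on $\spr$ with the derived category of modules supported at $e$ over its endomorphism algebra. This equivalence is compatible with $A$ and with actions of $R$. Let $R_e$ be the semisimple quotient of the fiber of that algebra at $e$. Its set of simple modules is $Y_e$. By d\'evissage, $h_{\spr}\cong\Hom(-,R_e)$.

\textbf{Step 2}. We show that $h_{\spr}\cong\bigoplus_\alpha h_{X_\alpha}$. Filter $\spr$ by closed unions of its intersections with $P$-orbits. At each step $Z'\subset Z$, the complement is an equivariant affine space bundle $q:Z\setminus Z'\to X_\alpha$ \cite{DLP}. By homotopy invariance \cite{Tho}, $q^*$ is an isomorphism on equivariant K-groups.

Let $\Gamma\subset Z\times X_\alpha$ be the closure of the graph of $q$. Since $X_\alpha$ is smooth and projective, the kernel $\mathcal O_\Gamma$ defines a functor from the bounded derived category of $X_\alpha$ to that of $Z$. Its restriction to $Z\setminus Z'$ is $q^*$. So it splits the localization sequence in all degrees, naturally in $R$. This gives $h_Z\cong h_{Z'}\oplus h_{X_\alpha}$.

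\textbf{Step 3}. The algebra $R_e$ is a product of algebras $R_O$, one for each orbit $O=A/H$ in $Y_e$. Since $A$ is abelian, all points of $O$ have the same stabilizer and the same Schur multiplier. Hence a simple equivariant $R_O$-bimodule is determined by an orbit in $O\times O$ and a character of $H$, and it is invertible. These bimodules form a group of order $|A|$. So $\Hom(R_O,R_O)$ is the group ring of a $2$-group over $\bZ_{(2)}$, which is a local ring.

By Steps 1 and 2, $\bigoplus_\alpha h_{X_\alpha}\cong\bigoplus_O\Hom(-,R_O)$. By the Krull--Schmidt--Azumaya theorem, the orbits can be distributed among the indices $\alpha$ so that $h_{X_\alpha}$ is isomorphic to the sum over the orbits assigned to $\alpha$. Let $Y_\alpha$ be the union of those orbits. This proves Part 1.

\textbf{Step 4}. Taking $H=1$ gives an isomorphism of $A$-modules
$$\bZ_{(2)}\otimes K_0(X_\alpha)\cong\bZ_{(2)}[Y_\alpha].$$
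Suppose that $g\in A$ does not stabilize the components of $X_\alpha$. Then it permutes them freely, so every $g$-invariant element of this module has the form $z+gz$. A point of $Y_\alpha$ fixed by $g$ cannot have this form, because its own coefficient in $z+gz$ is even.

Thus the stabilizers in $Y_\alpha$ lie in the stabilizer of a component, and there is an $A$-equivariant map $Y_\alpha\to\pi_0(X_\alpha)$. By transitivity, its fibers have equal size. Comparing ranks shows that this size is $\operatorname{rank}K_0(F)$. The identity component of $Q_e$ acts trivially on $Y_e$ and on $\Xi_e$, so the map is $Q_e$-equivariant.
\end{proof}

\section{Remaining questions}
The map $\sigma$ in Theorem \ref{models} depends on choices. Theorems \ref{sl4}, \ref{sl8} and \ref{long} show that, at least in type A, initial terms in the canonical lattice cannot be used to remove such choices. We do not know a canonical construction.

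We have not determined the orbits for which Conjecture \ref{lusztig} is true. In type A, the partitions with two parts are natural candidates, since Step 3 in the proof of Theorem \ref{long} needs three parts. We expect the conjecture to fail in types B, C and D as well, but we have not proved this.

Finally, our counterexamples concern only the position of $\fix$ relative to the canonical basis. They do not obstruct the integral form of Hoang's conjecture, or the existence of $Q_e$-compatible full exceptional collections on the varieties $X_\alpha$. For a general partition in types B, C and D, we leave both problems open.

\begin{thebibliography}{99}
\bibitem{BKK} R. Bezrukavnikov, I. Karpov, V. Krylov, \emph{A geometric realization of the asymptotic affine Hecke algebra}, arXiv:2312.10582.
\bibitem{BM} R. Bezrukavnikov, I. Mirkovi\'c, \emph{Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution}, Ann. of Math. 178 (2013).
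\bibitem{BO} R. Bezrukavnikov, V. Ostrik, \emph{On tensor categories attached to cells in affine Weyl groups II}, arXiv:math/0102220.
\bibitem{DLP} C. De Concini, G. Lusztig, C. Procesi, \emph{Homology of the zero-set of a nilpotent vector field on a flag manifold}, J. Amer. Math. Soc. 1 (1988).
\bibitem{Hoa} D. K. Hoang, \emph{Geometry of the fixed points loci and discretization of Springer fibers in classical types}, arXiv:2405.10105.
\bibitem{Kar} N. Karpenko, \emph{Cohomology of relative cellular spaces and of isotropic flag varieties}, St. Petersburg Math. J. 12 (2001).
\bibitem{KL} D. Kazhdan, G. Lusztig, \emph{Proof of the Deligne--Langlands conjecture for Hecke algebras}, Invent. Math. 87 (1987).
\bibitem{Lus97} G. Lusztig, \emph{Periodic W-graphs}, Represent. Theory 1 (1997), 207--279.
\bibitem{Lus99} G. Lusztig, \emph{Bases in equivariant K-theory II}, Represent. Theory 3 (1999), 281--353.
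\bibitem{Lus17} G. Lusztig, \emph{Discretization of Springer fibres}, arXiv:1712.07530.
\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.
\bibitem{NR} K. Nelsen, A. Ram, \emph{Kostka--Foulkes polynomials and Macdonald spherical functions}, in Surveys in Combinatorics 2003, Cambridge University Press.
\bibitem{Tho} R. W. Thomason, \emph{Algebraic K-theory of group scheme actions}, Ann. of Math. Stud. 113 (1987).
\bibitem{Var} M. Varagnolo, \emph{Periodic modules and quantum groups}, arXiv:math/0211437.
\bibitem{Zel} A. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).
\end{thebibliography}
\end{document}
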